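\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\vspace{2mm}}

\newcommand{\HG}{{\cal H}}
\newcommand{\V}{{\cal V}}
\newcommand{\hav}{{\cal B}}
\newcommand{\nodes}{\mathit{nodes}}
\newcommand{\sol}{\mathit{sol}}
\newcommand{\core}{\mathit{core}}
\newcommand{\fhw}{\mathit{fhw}}
\newcommand{\Ans}{\mathit{Ans}}
\newcommand{\prop}[2]{\medskip\noindent\textit{Property $P_{#1}$:} \emph{#2}\par\smallskip}

\begin{document}

\title{Tree Projections and Relational Algebra:\\ The Power and the Limits of Set Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
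Structural decomposition methods are optimal among the query plans built from selections, projections, joins, and unions. Such a plan can answer a conjunctive query only by building a tree projection, and the best exponent for the size of its intermediate relations is the fractional hypertree width $w$ of the core of the query.

This paper studies the full relational algebra. First, it is shown that both statements fail once set difference is allowed, although conjunctive queries are monotone. There are queries of width $w=3a$ having plans of exponent $2a+1$. There are also queries with $n$ variables having plans within a resource hypergraph, while each of their tree projections needs unions of $\Omega(\log n)$ of its hyperedges. Second, both gains are shown to be optimal up to constant factors, even for programs with unrestricted loops: the exponent is always at least $(w-2)/3$, and unions of $\lfloor\log_2 n\rfloor+1$ hyperedges always suffice. Hence, with no complexity assumption, a class of queries has relational programs of bounded exponent if, and only if, its cores have bounded fractional hypertree width. In particular, no such programs attain the submodular width.
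\end{abstract}

\section{Introduction}

\subsection{Optimality of Decomposition Methods and Open Questions}

Evaluating a conjunctive query is NP-hard, but an acyclic query can be decided without ever computing a relation larger than the input~\cite{Y81}. Structural decomposition methods, such as hypertree~\cite{GLS02} and fractional hypertree decompositions~\cite{GM14}, extend this behavior to cyclic queries. They compute a few auxiliary relations that together form an equivalent acyclic query. Their common abstraction is the \emph{tree projection}: an acyclic hypergraph lying between the hypergraph $\HG_1$ of the query and a resource hypergraph $\HG_2$, which lists the sets of variables over which relations may be computed. Greco and Scarcello~\cite{GS12} gave a normal form for tree projections and characterized them by the Robber and Captain game.

A main reason to study these methods is that they appear to be the only possible ones. The \emph{tree projection theorem} of Goodman and Shmueli~\cite{GS84} says that a program of joins, projections, and semijoins solves a query only by creating a tree projection. Related results are known for semijoin loops and local consistency~\cite{SS93,GS12b}. Chen and Schneider~\cite{CS24} proved a quantitative counterpart, which for Boolean queries without constraints reads as follows. On databases of size $N$, the best select-project-join-union plan has intermediate relations of worst-case size $\Theta(N^w)$, where $w$ is the fractional hypertree width of the core of the query.

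All these results leave out one operator of the relational algebra, namely set difference. This raises two questions.

\medskip\noindent\textbf{(Q1) Are tree projections still necessary when difference is available?}
A conjunctive query contains no negation, and one would expect difference to be useless for evaluating it. This is so when the cost of a plan is its number of variables: Bova and Chen~\cite{BC17} showed that negation never saves a variable. The resources of a general hypergraph $\HG_2$, and the sizes of relations, are however not determined by numbers of variables.

\medskip\noindent\textbf{(Q2) Which queries have relational programs with small intermediate results?}
Leinders and Van den Bussche~\cite{LV07} described the relational algebra expressions whose intermediate results have linear size. For higher exponents, there are algorithms that run within the \emph{submodular width}~\cite{M13,ANS25}, which can be bounded when the fractional hypertree width is not~\cite{M11,M13}. These algorithms count tuples and partition relations by degree. One may ask whether a sufficiently clever program of the ordinary algebra, with difference and loops, could do as well.

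\subsection{Contributions}

We answer the first question in the negative, and the second one up to a constant factor in the exponent.

\begin{itemize}
\item[$\blacktriangleright$] We give a \emph{division rule}, which uses two differences to combine the answers to two overlapping subqueries (Lemma~\ref{lem:division}). It yields queries of arity four and fractional hypertree width $3a$ that have plans whose intermediate relations contain at most $N^{2a+1}$ tuples (Theorem~\ref{thm:gap}). Thus, a fixed plan of binary joins, projections, and differences can be polynomially better than every difference-free plan.

\item[$\blacktriangleright$] We find the form that the tree projection theorem takes for the full algebra. If a program confined to $\HG_2$ decides a core query with $n$ variables, then there is a tree projection with respect to unions of $\lfloor\log_2 n\rfloor+1$ hyperedges of $\HG_2$ (Theorem~\ref{thm:log}). The logarithm is necessary, already for binary relations (Theorem~\ref{thm:views}).

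\item[$\blacktriangleright$] We prove that every program deciding a query has exponent at least $(w-2)/3$, where $w$ is the fractional hypertree width of the core (Theorem~\ref{thm:degree}). This holds for arbitrary multiway joins, differences, and while-loops. For positive programs, recursive ones included, the exponent is exactly $w$.

\item[$\blacktriangleright$] We conclude that bounded fractional hypertree width of the cores is the exact frontier for relational programs of bounded exponent (Corollary~\ref{cor:frontier}). So an operation outside the algebra, such as counting, is needed to attain the submodular width.
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation and the model. Section~\ref{sec:beyond} presents the plans that outperform tree projections, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} draws the consequences and says what is left open.

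\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Hypergraphs and Tree Decompositions.}
Two nodes of a hypergraph $\HG$ are \emph{adjacent} if they are distinct and lie in a common hyperedge. This defines the \emph{Gaifman graph} of $\HG$. For a set $M$ of nodes, an \emph{$[M]$-component} is a connected component of this graph after deleting $M$. The \emph{border} $\partial C$ of a set $C$ consists of the nodes outside $C$ that are adjacent to some node of $C$.

A \emph{tree decomposition} of $\HG$ is a tree whose vertices carry sets of nodes, called \emph{bags}, such that adjacent nodes share a bag and the vertices whose bags contain a node $v$ form a nonempty subtree $T_v$. We use the Helly property: pairwise intersecting subtrees of a tree have a common vertex. In particular, nodes that pairwise share bags all lie in one bag.

\begin{fact}\label{fact:biclique}
If every node of $S$ is adjacent to every node of $X$, then every tree decomposition has a bag containing $S$ or a bag containing $X$.
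\end{fact}
\begin{proof}
If no bag contains $S$, then $T_s$ and $T_{s'}$ are disjoint for some $s,s'\in S$. For each $x\in X$, the subtree $T_x$ meets both, and so contains the path between them.
\end{proof}

\noindent\textbf{Tree Projections.}
We write $\HG_1\leq\HG_2$ if each hyperedge of $\HG_1$ is a subset of a hyperedge of $\HG_2$. We assume this of every pair $(\HG_1,\HG_2)$. A \emph{position} is a subset of a hyperedge of $\HG_2$. A \emph{tree projection} of the pair is an acyclic hypergraph $\HG_a$ with $\HG_1\leq\HG_a\leq\HG_2$. It is well known that one exists if, and only if, $\HG_1$ has a tree decomposition whose bags are positions, and we use only this description. The hyperedges of $\HG_2^k$ are the unions of at most $k$ hyperedges of $\HG_2$.

\medskip\noindent\textbf{Fractional Hypertree Width.}
A \emph{fractional cover} of a set $W$ of nodes gives nonnegative weights to the hyperedges of $\HG$, so that those containing any given node of $W$ weigh at least $1$ in total. Its least total weight is $\rho^*(W)$. By linear programming duality, $\rho^*(W)$ is also the largest value of $\sum_{v\in W}\mu(v)$ over all \emph{packings} $\mu$, that is, nonnegative node weights summing to at most $1$ on each hyperedge.

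For a real $k\geq1$, let $\HG^{*k}$ have as hyperedges all sets $W$ with $\rho^*(W)\leq k$. The \emph{fractional hypertree width} $\fhw(\HG)$ is the least $k$ such that $(\HG,\HG^{*k})$ has a tree projection~\cite{GM14}.

\medskip\noindent\textbf{Queries.}
A \emph{database} $D$ is a finite, possibly empty, relational structure. Its size $\|D\|$ is one plus the total number of its elements and tuples. A \emph{query} $Q$ is a Boolean conjunctive query, that is, a finite nonempty set of atoms of positive arity without constants. We also view $Q$ as a database whose elements are its variables, so that $Q$ is true in $D$ when there is a homomorphism from $Q$ to $D$. The hyperedges of $\HG_Q$ are the variable sets of the atoms, and $\fhw(Q)=\fhw(\HG_Q)$. When $D$ is understood, $\sol(Q)$ is the relation of all satisfying assignments.

A query is a \emph{core} if all its endomorphisms are automorphisms. Every query $Q$ is equivalent to a core, denoted by $\core(Q)$, which is unique up to isomorphism. A query is \emph{self-join-free} if its atoms have distinct relation symbols. Such a query is a core.

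\medskip\noindent\textbf{Relational Programs.}
A \emph{program} reads the input relations and uses finitely many further relations of fixed arity, initially empty. It is built by sequencing and by loops ``\textbf{while} $R\neq\emptyset$ \textbf{do}'' from two kinds of assignments:
\begin{itemize}
\item \emph{definitions} $R:=\{\bar x\mid\varphi(\bar x)\}$, where $\bar x$ ranges over the tuples of elements of the database, and $\varphi$ is a quantifier-free formula over equality and the available relations;
\item \emph{projections} $R:=\pi(R')$, which delete some columns.
\end{itemize}
Selections, renamings, unions, differences, and joins of any number of relations are definitions. There are no constants, order, arithmetic, or aggregates. A program \emph{decides} $Q$ if it halts on every database, and a designated relation $\Ans$ is then nonempty exactly when $Q$ is true.

A \emph{positive program} is a finite set of such assignments in which every $\varphi$ is a conjunction of atoms, equalities, and disequalities. The assignments are read as rules that add tuples to their left-hand sides, and are applied until nothing changes, as in Datalog. This evaluation is itself carried out by a program.

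A program has \emph{degree at most $k$}, where $k\geq1$, if every relation it assigns on any database $D$ has $O(\|D\|^k)$ tuples. Let $\deg(Q)$ be the infimum of these $k$ over all programs deciding $Q$, and let $\deg^+(Q)$ be the infimum over the positive ones.

Our upper bounds need much less than general programs. A \emph{plan} is an expression built from the atoms of the query by binary natural joins, projections, and differences, with the variables of the query as attributes. It is \emph{within} $\HG_2$ if the attribute set of each subexpression is a position.

\section{Beyond Tree Projections}\label{sec:beyond}

\subsection{The Division Rule}

We begin with the smallest instance of the phenomenon that we know.

\begin{example}\label{ex:pentagon}\em
Consider the cycle of length five,
\[E_1(x,s)\wedge E_2(s,z)\wedge E_3(z,t)\wedge E_4(t,z')\wedge E_5(z',x).\]
Compute the endpoints of two paths, \emph{both} of which use the atom $E_1$:
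\[P=\pi_{x,t}\big(\pi_{x,z}(E_1\Join E_2)\Join E_3\big),\qquad
P'=\pi_{s,t}\big(\pi_{s,z'}(E_1\Join E_5)\Join E_4\big).\]
Then the query is equivalent to
\[\exists s,t\ \big[\,P'(s,t)\wedge\forall x\,\big(E_1(x,s)\rightarrow P(x,t)\big)\big].\]
Indeed, the values of $s$ and $t$ in any solution satisfy this condition. Conversely, $P'(s,t)$ provides a path $s,x,z',t$, and then $P(x,t)$ provides a path $x,s^*,z,t$. The cycle is closed through $s^*$, which may differ from $s$.

With $J=E_1\Join P'$, the condition is tested by the plan $P'-\pi_{s,t}(J-(J\Join P))$. This plan is within the hypergraph with hyperedges
\[\{x,s,z\},\quad\{x,z,t\},\quad\{s,x,z'\},\quad\{s,z',t\},\quad\{s,x,t\}.\]
Yet there is no tree projection. Each of the five triangulations of the pentagon contains one of the triangles $\{s,z,t\}$, $\{x,z',t\}$, $\{z,z',t\}$, and none of these is a position.\hfill$\lhd$
\end{example}

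\begin{definition}\em
A \emph{split} of a query $Q$ is a partition $(B,Z,S,X,Z')$ of its variables, with $B$ possibly empty, such that the variables of each atom lie in one of the sets
\[B\cup Z\cup S,\qquad B\cup S\cup X,\qquad B\cup X\cup Z'.\]
Let $Q_L$ consist of the atoms that avoid $Z'$, let $Q_R$ consist of those that avoid $Z$, and let $Q_J=Q_L\cap Q_R$. We require each variable of $B\cup S\cup X$ to occur in $Q_J$.\hfill$\Box$
\end{definition}

A decomposition cuts the query at one separator, say $B\cup S$ or $B\cup X$, and uses it on both sides. The next rule lets each side use the separator that is farther from it.

\begin{lemma}[Division Rule]\label{lem:division}
Given a split of $Q$, let $P=\pi_{B\cup X}\,\sol(Q_L)$, $P'=\pi_{B\cup S}\,\sol(Q_R)$, and $J=\sol(Q_J)$. Then, on every database,
\[\pi_B\,\sol(Q)\;=\;\pi_B\Big(P'-\pi_{B\cup S}\big(J-(J\Join P)\big)\Big).\]
\end{lemma}
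\begin{proof}
We write $b,z,s,x,z'$ for assignments to the five parts. The relation inside the outer parentheses consists of the pairs $(b,s)\in P'$ such that $(b,x)\in P$ whenever $(b,s,x)\in J$. Call these pairs \emph{good}.

Let $(b,z,s,x,z')$ be a solution of $Q$. Then $(b,s)\in P'$. Suppose that $(b,s,x^*)\in J$. Each atom of $Q_L$ lies in $B\cup Z\cup S$ or in $B\cup S\cup X$, and so $(b,z,s,x^*)$ satisfies $Q_L$. Hence $(b,x^*)\in P$, and $(b,s)$ is good.

Conversely, let $(b,s)$ be good. As $(b,s)\in P'$, there is a solution $(b,s,x,z')$ of $Q_R$. Then $(b,s,x)\in J$, and therefore $(b,x)\in P$. So there is a solution $(b,z,s^*,x)$ of $Q_L$. Every atom outside $Q_L$ meets $Z'$, hence lies in $B\cup X\cup Z'$ and belongs to $Q_R$. It follows that $(b,z,s^*,x,z')$ satisfies $Q$.
\end{proof}

\subsection{Arbitrary Resource Hypergraphs}

The rule preserves the values of $B$, and so it can be nested. This makes the failure of the tree projection theorem grow with the query.

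\begin{theorem}\label{thm:views}
For each $j\geq0$, there are a self-join-free query $Q$ with binary atoms and $n=2\cdot4^j$ variables, and a hypergraph $\HG_2\geq\HG_Q$, such that:
\begin{enumerate}
\item[(1)] $Q$ is decided by a plan within $\HG_2$;
\item[(2)] if $(\HG_Q,\HG_2^k)$ has a tree projection, then $k\geq1+j/2=(\log_2 n+3)/4$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define graphs $G_j$ and families $\V_j$ of node sets. The graph $G_0$ is a single edge, which is the only member of $\V_0$.

To build $G_{j+1}$, take disjoint copies $(L,\V)$ and $(L',\V')$ of $(G_j,\V_j)$, together with new nodes $S=\{s_v\mid v\in\nodes(L)\}$ and $X=\{x_v\mid v\in\nodes(L')\}$. Add the edges $\{v,s_v\}$ for $v\in\nodes(L)$, the edges $\{v,x_v\}$ for $v\in\nodes(L')$, and all edges between $S$ and $X$. The members of $\V_{j+1}$ are $S\cup X$ and the sets
\[\begin{array}{ll}
X\cup V\quad(V\in\V), & \qquad X\cup\{v,s_v\}\quad(v\in\nodes(L)),\\[1mm]
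S\cup V\quad(V\in\V'), & \qquad S\cup\{v,x_v\}\quad(v\in\nodes(L')).
\end{array}\]
By induction, $G_j$ has $2\cdot4^j$ nodes, none of them isolated, and each of its edges lies in a member of $\V_j$. Let $Q$ have one atom for each edge of $G_j$, and let $\V_j$ be the set of hyperedges of $\HG_2$. Statement (1) is the case $B=\emptyset$ of the following property.

\prop{1}{Let $B$ be a set of further variables. Given a relation over $B\cup\{u,v\}$ for each edge $\{u,v\}$ of $G_j$, the projection of their join onto $B$ is computed by a plan in which each attribute set is contained in $B\cup V$, for some $V\in\V_j$.}

For $j=0$, one projection suffices. For $G_{j+1}$, regard the given relations as atoms and apply Lemma~\ref{lem:division} to the split $(B,\nodes(L),S,X,\nodes(L'))$. Both $J$ and the expression in the lemma use only attributes in $B\cup S\cup X$. By symmetry, it remains to compute $P$.

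For each $v\in\nodes(L)$, join the atoms containing $s_v$. This uses the attributes $B\cup X\cup\{v,s_v\}$. Project $s_v$ away, and call the result $F_v$. For each edge $\{u,v\}$ of $L$, join its atom with $F_u$ and $F_v$, which gives a relation over $B\cup X\cup\{u,v\}$. No atom contains two nodes of $S$, and $L$ has no isolated node. Hence, the join of these relations is $\sol(Q_L)$ with $S$ projected away. The induction hypothesis for $L$, with $B\cup X$ in place of $B$, now computes $P$ within the sets $B\cup X\cup V$, for $V\in\V$.\hfill$\diamond$

\medskip
For a set $W$ of nodes of $G_j$, let $c_j(W)$ be the least price of a cover of $W$ by members of $\V_j$, at price $1$ each, and by singletons, at price $1/2$ each. A subset of a hyperedge of $\HG_2^k$ has price at most $k$. So statement (2) follows from the next property.

\prop{2}{Every tree decomposition of $G_j$ has a bag containing a set $W$ with $c_j(W)\geq1+j/2$.}

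For $j=0$, take the edge. Consider a tree decomposition of $G_{j+1}$. By Fact~\ref{fact:biclique} and by symmetry, we may assume that $S$ lies in a bag. Then $T_S=\bigcup_{s\in S}T_s$ is a subtree. Restricting the decomposition to $L$, we find a set $W_L\subseteq\nodes(L)$ that lies in a bag and has $c_j(W_L)\geq1+j/2$. For each $v\in W_L$, the subtree $T_S$ meets $T_v$, because $v$ is adjacent to $s_v$. By the Helly property, some bag contains $W=W_L\cup\{s\}$ for some $s\in S$.

Take a cheapest cover of $W$. As $W$ avoids $X$, each set $X\cup\{v,s_v\}$ in it can be replaced by two singletons at no extra cost. Now no set of the cover meets both $\nodes(L)$ and $S$, and the nonempty intersections with $\nodes(L)$ are members of $\V$ or singletons, at the corresponding prices. Thus $c_{j+1}(W)\geq c_j(W_L)+1/2$.\hfill$\diamond$
\end{proof}

\subsection{Below the Fractional Hypertree Width}

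So far we were free to choose the resource hypergraph. We next show that difference helps even when the only resource is the size of the intermediate relations.

Fix $a\geq1$. A \emph{block} is a set of two variables. The query $Q_a$ has $6a$ pairwise disjoint blocks $s_i,x_i,z_i,z'_i,u_i,u'_i$, for $1\leq i\leq a$. Let $S=\bigcup_i s_i$, define $X,Z,Z',U,U'$ in the same way, and put $B=U\cup U'$. Each atom has its own relation symbol, and the atoms are of two kinds:
\begin{itemize}
\item for each $i$, four \emph{wide} atoms, over $s_i\cup u_i$, over $z_i\cup u_i$, over $x_i\cup u'_i$, and over $z'_i\cup u'_i$;
\item a binary atom for each pair of distinct variables lying together in a set of the form $B\cup Z\cup s_i$, or $B\cup Z'\cup x_i$, or $s_i\cup x_j$.
\end{itemize}
The variables of $B$ are adjacent to all the others, and their role is to make only certain combinations of blocks cheap to cover. Devices of this kind go back to Adler~\cite{A04}.

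\begin{theorem}\label{thm:gap}
We have $\fhw(Q_a)=3a$. However, $Q_a$ is decided by a plan whose intermediate relations have at most $N^{2a+1}$ tuples, on every database of size $N$.
\end{theorem}
\begin{proof}
The tuple $(B,Z,S,X,Z')$ is a split of $Q_a$. Hence $B\cup Z\cup S$, $B\cup S\cup X$, and $B\cup X\cup Z'$, in this order, are the bags of a tree decomposition. Each of them is covered by at most $3a$ wide atoms, and so $\fhw(Q_a)\leq3a$.

Now take any tree decomposition. By Fact~\ref{fact:biclique} and by symmetry, we may assume that $S$ lies in a bag. Any two variables of $S\cup Z\cup U'$ then share a bag, since they are adjacent unless both are in $S$. So this whole set lies in a bag. It has $6a$ variables, and no atom contains more than two of them. Giving weight $1/2$ to each is therefore a packing, and $\fhw(Q_a)\geq3a$.

We turn to the plan. For a set $W$ of variables, let $Q[W]$ consist of the atoms whose variables lie in $W$. Suppose that $W$ is the union of the variable sets of $t$ atoms. Then $\sol(Q[W])$ can be computed with at most $N^t$ tuples at each step: join those $t$ atoms first, and then the others, which only remove tuples. This applies with $t=2a$ to $B\cup S\cup X$, and so to the relation $J$ of Lemma~\ref{lem:division}. It also applies with $t=2a+1$ to
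\[W_i=B\cup X\cup Z\cup s_i,\]
by means of the atoms over $x_j\cup u'_j$ and $z_j\cup u_j$, for all $j$, and the atom over $s_i\cup u_i$.

No atom meets two blocks of $S$. Hence $Q_L=\bigcup_i Q[W_i]$, and the values of the blocks $s_i$ can be chosen independently once those of $B\cup X\cup Z$ are fixed. Therefore,
\[P=\pi_{B\cup X}(F_1\Join\cdots\Join F_a),\qquad\text{where }F_i=\pi_{B\cup X\cup Z}\,\sol(Q[W_i]).\]
The relations $F_i$ have the same attributes, so these joins are intersections. The relation $P'$ is obtained symmetrically from the sets $B\cup S\cup Z'\cup x_i$. Finally, no operation in the expression of Lemma~\ref{lem:division} produces more tuples than $J$ or $P'$ contains.
\end{proof}

\section{Game-Theoretic Lower Bounds}\label{sec:lower}

Throughout this section, $Q$ is a core and $\HG_1=\HG_Q$.

\subsection{Confined Programs}

A general program may mix columns freely, so we first need to say what it means for it to respect a resource hypergraph.

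A \emph{colored database} is a database $D$ with a homomorphism $\tau:D\rightarrow Q$ that maps distinct entries of any one tuple to distinct variables. We call $\tau(d)$ the \emph{color} of $d$. Let $m$ assign a positive integer to each variable. The \emph{blow-up} $D^m$ has the elements $(d,i)$ with $1\leq i\leq m(\tau(d))$, where $(d,i)$ has color $\tau(d)$. A tuple $((d_1,i_1),\dots,(d_r,i_r))$ belongs to a relation of $D^m$ if $(d_1,\dots,d_r)$ belongs to it in $D$, and $i_p=i_q$ whenever $d_p=d_q$. There are homomorphisms in both directions between $D$ and $D^m$, so $Q$ has the same truth value in both.

\begin{definition}\em
Let $\ell$ be the largest arity of a relation of a program, input relations included, and write $D^\ell$ for the blow-up with constant factor $\ell$. The program is \emph{confined} to $\HG_2$ if the following holds for every colored database $D$: during the run on $D^\ell$, the colors of each tuple of each assigned relation form a position.\hfill$\Box$
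\end{definition}

If $Q$ is self-join-free, then a plan within $\HG_2$ is confined to $\HG_2$, because a column with attribute $v$ holds only elements of color $v$. We show next that a size bound also forces confinement. The proof uses the product databases of Atserias, Grohe, and Marx~\cite{AGM13}. Duplicating elements to bound intermediate results from below is also the idea of~\cite{LV07}.

\begin{lemma}\label{lem:confined}
A program of degree at most $k$ that decides $Q$ is confined to $\HG_1^{*k}$.
\end{lemma}
\begin{proof}
Fix a colored database $D$. A \emph{pattern} is a tuple $(d_1,\dots,d_r)$ over $D$, with $r\leq\ell$, together with an equivalence relation on the indices that relates $p$ and $q$ only if $d_p=d_q$. The pattern of a tuple over $D^m$ records its first components and the equalities between its entries.

Assume that $m(v)\geq\ell$ for all $v$. Then every pattern is realized in $D^m$. Moreover, a tuple realizing the restriction of a pattern to some of its indices extends to a tuple realizing the whole pattern.

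We claim that the runs on all these databases $D^m$ execute the same assignments, and that at each time every relation consists of all the tuples whose patterns lie in a set independent of $m$. This is true initially. It is preserved by a definition, because the pattern of a tuple determines the pattern of any sequence of at most $\ell$ of its entries, and hence the truth of a quantifier-free formula. It is preserved by a projection, by the extension property. Since every pattern is realized, the emptiness tests agree as well.

Now let a tuple with color set $W$ occur in an assigned relation during the run on $D^\ell$. Choose a packing $\mu$ with $\sum_{v\in W}\mu(v)=\rho^*(W)$. For a large integer $t$, put $m(v)=\ell+\lfloor t^{\mu(v)}\rfloor$. The distinct entries of a tuple of $D$ have distinct colors, all in one hyperedge, so $\|D^m\|=O(t)$. By the claim, the corresponding relation of the run on $D^m$ contains all realizations of the pattern of our tuple. When a realization is chosen class by class, there are at least $m(v)-\ell+1\geq t^{\mu(v)}$ choices for each class of color $v$. So the relation has at least $t^{\rho^*(W)}$ tuples. As it has $O(t^k)$ tuples, we get $\rho^*(W)\leq k$.
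\end{proof}

\subsection{Positive Programs}

We first check that difference is really the source of the gains in Section~\ref{sec:beyond}. The next statement is a version of the results in~\cite{GS84,GS12b,CS24} that admits recursion and disequalities. Its proof is the usual unraveling argument.

\begin{theorem}\label{thm:positive}
If a positive program confined to $\HG_2$ decides $Q$, then $(\HG_1,\HG_2)$ has a tree projection.
\end{theorem}
\begin{proof}
Color $Q$ by the identity. The program accepts $Q^\ell$, so some fact of $\Ans$ has a finite derivation tree $T$ over this database. Let $E_t$ be the set of entries of the fact at the vertex $t$. The colors of $E_t$ form a position, by confinement and, for input facts, because $\HG_1\leq\HG_2$.

For each element $c$, split the vertices $t$ with $c\in E_t$ into connected subtrees that are maximal, and rename $c$ by a fresh element in each of them. Let $D$ consist of the fresh elements and of the renamed input facts. The renaming is injective at each vertex, and adjacent vertices rename their common entries in the same way. For a definition, the entries of the premises are among those of the conclusion. For a projection, the reverse holds. So the renamed tree is a derivation over $D$, and the program accepts $D$. Hence there is a homomorphism $h:Q\rightarrow D$.

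Giving each fresh element the color of the element it replaces is a homomorphism $g:D\rightarrow Q$. Since $Q$ is a core, $g\circ h$ is an automorphism. After composing $h$ with its inverse, we may assume that $h(v)$ has color $v$, for each $v$.

Let the bag of $t$ consist of the variables $v$ such that $h(v)$ occurs in the renamed fact at $t$. It is contained in the color set of $E_t$, and so it is a position. Each fresh element occurs in a nonempty subtree, and $h$ maps each atom to a fact of the tree. So these bags form a tree decomposition of $\HG_1$.
\end{proof}

\subsection{Arbitrary Programs and Havens}

In the game of~\cite{GS12}, the Captain may place cops only on nodes that the Robber can currently attack, and she wins exactly when a tree projection exists. In Example~\ref{ex:pentagon}, she would profit from dropping this restriction. With cops on $s$ and $t$ and the Robber on $z$, she would place a cop on $x$, out of his reach, and then release $s$. The following notion, modeled on the havens of Seymour and Thomas~\cite{ST93}, describes a Robber who escapes even if such moves are allowed.

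\begin{definition}\em
A \emph{haven} for $(\HG_1,\HG_2)$ is a nonempty set $\hav$ of pairs $(M,C)$, where $M$ is a position and $C$ is an $[M]$-component of $\HG_1$, such that for each $(M,C)\in\hav$:
\begin{description}
\item[(H1)] if $M'\subseteq M$ and $C'$ is the $[M']$-component containing $C$, then $(M',C')\in\hav$;
\item[(H2)] if $M'\supseteq M$ is a position, then $(M',C')\in\hav$ for some $C'\subseteq C$.\hfill$\Box$
\end{description}
\end{definition}

The next proof uses the parity construction of Cai, F\"urer, and Immerman~\cite{CFI92}, in a form close to those of~\cite{ABD07,BC17,R22}.

\begin{theorem}\label{thm:haven}
If a program confined to $\HG_2$ decides $Q$, then $(\HG_1,\HG_2)$ has no haven.
\end{theorem}
\begin{proof}
Let $G$ be the Gaifman graph of $\HG_1$. For a variable $w$, we define a database $D_w$. Its elements are the pairs $(v,\alpha)$, where $v$ is a variable and $\alpha$ assigns a bit to each edge of $G$ incident to $v$. The sum of these bits must be odd if $v=w$, and even otherwise. A tuple $((v_1,\alpha_1),\dots,(v_r,\alpha_r))$ belongs to $R$ if $R(v_1,\dots,v_r)$ is an atom of $Q$ and, for all $p$ and $q$,
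\[\alpha_p=\alpha_q\ \text{ if }v_p=v_q,\qquad\alpha_p(\{v_p,v_q\})=\alpha_q(\{v_p,v_q\})\ \text{ if }v_p\neq v_q.\]
The database $D_0$ is defined in the same way, with all sums even. These databases are colored by $\tau(v,\alpha)=v$. Observe that $D_0$ and $D_w$ coincide on the elements whose color is not $w$.

\prop{1}{$Q$ is true in $D_0$ and false in each $D_w$.}

Mapping each $v$ to $(v,0)$ is a homomorphism to $D_0$. Suppose that $h:Q\rightarrow D_w$ is a homomorphism. Since $Q$ is a core, we may assume as before that $h(v)=(v,\alpha_v)$ for all $v$. The ends of an edge $e=\{u,v\}$ of $G$ occur in a common atom, so $\alpha_u(e)=\alpha_v(e)$. Hence the sum of all the bits of all the $\alpha_v$ is even. But $\alpha_w$ is the only one with an odd sum, a contradiction.\hfill$\diamond$

\prop{2}{If $w'$ and $w$ lie in the same $[M]$-component, then there is a color-preserving isomorphism from $D_{w'}^\ell$ to $D_w^\ell$ that fixes all elements with colors in $M$.}

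Take a path from $w'$ to $w$ in the component, and flip in every element the bits of the edges of this path. If $w'\neq w$, this changes the parity at the two ends and nowhere else. It preserves the conditions on tuples and does not affect colors in $M$. It extends to the blow-ups by keeping the index of each copy.\hfill$\diamond$

\medskip
Assume that $\hav$ is a haven. By (H1), it contains a pair $(\emptyset,C_0)$. Fix $w_0\in C_0$. We compare the runs on $A=D_0^\ell$ and $A'=D_{w_0}^\ell$.

Let $\bar a$ be a tuple over $A$ with color set $M$, and let $\bar b$ be a tuple over $A'$. Write $\bar a\sim\bar b$ if there are a pair $(M,C)\in\hav$, a variable $w\in C$, and a color-preserving isomorphism $f:D_w^\ell\rightarrow A'$ with $f(\bar a)=\bar b$. This makes sense because $w\notin M$, so that $\bar a$ is also a tuple over $D_w^\ell$.

The two empty tuples are related. Related tuples satisfy the same equalities and belong to the same input relations. By (H1), corresponding sequences of entries of related tuples are related as well.

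\prop{3}{Let $\bar a\sim\bar b$. Every extension of $\bar a$ whose colors form a position is related to an extension of $\bar b$, and conversely.}

Let $(M,C)$, $w$, and $f$ witness $\bar a\sim\bar b$, and let $M'\supseteq M$ be the color set of the extension. By (H2), there is $(M',C')\in\hav$ with $C'\subseteq C$. Pick $w'\in C'$. Composing the isomorphism of Property $P_2$ with $f$, we get a color-preserving isomorphism $f':D_{w'}^\ell\rightarrow A'$ that still maps $\bar a$ to $\bar b$. As $w'\notin M'$, this is a bijection between the elements of $A$ and those of $A'$ with colors in $M'$. Apply $f'$, or its inverse, to the given extension.\hfill$\diamond$

\medskip
We now show by induction on time that the two runs execute the same assignments and maintain the following invariant: whenever $\bar a\sim\bar b$, a relation contains $\bar a$ in the run on $A$ exactly when it contains $\bar b$ in the run on $A'$.

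The invariant holds initially. A definition preserves it, because each atom of its formula has the same truth value on $\bar a$ and on $\bar b$. Consider a projection of $R'$, and suppose that $\bar a$ is in the result. Then $R'$ contains an extension of $\bar a$. The colors of this extension form a position, by confinement or because $R'$ is an input relation. By Property $P_3$ and the invariant, $R'$ contains the corresponding extension of $\bar b$ in the other run. The converse direction is the same. Applying this argument to the empty tuples shows that each relation is empty in both runs or in neither. So all loop tests agree.

In particular, the two runs give the same answer, which contradicts Property $P_1$.
\end{proof}

\subsection{From Programs to Tree Projections}

It remains to build decompositions when there is no haven. We follow the balanced separator method, as used for hypergraphs by Adler, Gottlob, and Grohe~\cite{AGG07} and by Grohe and Marx~\cite{GM14}.

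\begin{lemma}\label{lem:balanced}
Assume that $(\HG_1,\HG_2)$ has no haven. Give nonnegative weights, with sum $y$, to some subsets of hyperedges of $\HG_1$. Then there is a position $M$ such that, for each $[M]$-component, the sets meeting it weigh at most $y/2$ in total.
\end{lemma}
\begin{proof}
Otherwise, every position $M$ has a \emph{heavy} component, one that is met by sets of total weight above $y/2$. A subset of a hyperedge meets at most one $[M]$-component, so the heavy component $\beta(M)$ is unique. If $M'\subseteq M$, then the $[M']$-component containing $\beta(M)$ is heavy, and hence it is $\beta(M')$. So the pairs $(M,\beta(M))$ satisfy (H1) and (H2).
\end{proof}

\begin{theorem}\label{thm:log}
Let $Q$ be a core with $n$ variables. If a program confined to $\HG_2$ decides $Q$, then $(\HG_Q,\HG_2^{\lfloor\log_2 n\rfloor+1})$ has a tree projection.
\end{theorem}
\begin{proof}
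By Theorem~\ref{thm:haven}, there is no haven. We show by induction on $|C|$ that the subgraph of the Gaifman graph induced by a nonempty set $C$ has a tree decomposition whose bags are unions of at most $\lfloor\log_2|C|\rfloor+1$ positions.

Give weight $1$ to each singleton of $C$, and take $M$ from Lemma~\ref{lem:balanced}. Each connected component of $C\setminus M$ lies in an $[M]$-component, and so has at most $|C|/2$ nodes. Decompose these components by induction, add the position $M\cap C$ to all their bags, and attach their trees to a new vertex with bag $M\cap C$.
\end{proof}

By Theorem~\ref{thm:views}, this bound is optimal within a factor of four. When the resources are given by sizes, the logarithm can be replaced by a constant.

\begin{theorem}\label{thm:degree}
Let $Q$ be any query, and let $w=\fhw(\core(Q))$. Then
\[\frac{w-2}{3}\ \leq\ \deg(Q)\ \leq\ \deg^+(Q)\ =\ w.\]
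\end{theorem}
\begin{proof}
A query and its core are decided by the same programs, so assume that $Q$ is a core.

The bound $\deg^+(Q)\leq w$ is standard. For each bag $W$ of an optimal decomposition, one definition joins the projections of all atoms onto $W$. The result has at most $\|D\|^{\rho^*(W)}$ tuples~\cite{GM14,AGM13}. A bottom-up pass of semijoins then decides the query~\cite{Y81}. The bound $\deg^+(Q)\geq w$ follows from Lemma~\ref{lem:confined} and Theorem~\ref{thm:positive}.

Now let a program of degree at most $k$ decide $Q$. By Lemma~\ref{lem:confined} and Theorem~\ref{thm:haven}, the pair $(\HG_1,\HG_1^{*k})$ has no haven. Applied to the connected components of $\HG_1$, the following property gives $w\leq3k+2$.

\prop{1}{Let $C$ be a nonempty connected set with $\rho^*(\partial C)\leq2k+1$. Then the subgraph induced by $C\cup\partial C$ has a tree decomposition in which some bag contains $\partial C$, and $\rho^*(W)\leq3k+2$ for each bag $W$.}

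We use induction on $|C|$. Pick $v\in C$ and a fractional cover $\gamma$ of $\partial C\cup\{v\}$ of weight at most $2k+2$. Lemma~\ref{lem:balanced}, applied to $\gamma$, yields a set $M$ with $\rho^*(M)\leq k$ such that the hyperedges meeting any one $[M]$-component have $\gamma$-weight at most $k+1$. Put
\[W=\partial C\cup\{v\}\cup(M\cap C),\]
so that $\rho^*(W)\leq3k+2$.

Let $C'$ be a connected component of $C\setminus W$. Then $|C'|<|C|$ and $\partial C'\subseteq W$, and $C'$ lies in some $[M]$-component $K$. A node of $\partial C'\setminus M$ belongs both to $K$ and to $\partial C\cup\{v\}$. So the restriction of $\gamma$ to the hyperedges meeting $K$ covers $\partial C'\setminus M$. Hence $\rho^*(\partial C')\leq(k+1)+k$, and the induction hypothesis applies to $C'$. Attach each of the resulting trees, at a bag containing $\partial C'$, to a new vertex with bag $W$.\hfill$\diamond$
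\end{proof}

\section{Applications and Conclusion}\label{sec:concl}

The lower bounds show that the plan of Theorem~\ref{thm:gap} is optimal, and that no positive program matches it when $a\geq2$.

\begin{corollary}\label{cor:exact}
For each $a\geq1$, we have $\deg(Q_a)=2a+1$ and $\deg^+(Q_a)=3a$.
\end{corollary}
\begin{proof}
After Theorems~\ref{thm:gap} and~\ref{thm:degree}, only $\deg(Q_a)\geq2a+1$ is left to prove. The $4a+2$ variables of $K=U'\cup Z\cup s_1$ are pairwise adjacent, and no atom contains more than two of them. So $\rho^*(K)\geq2a+1$. Let $k<2a+1$. For each $M$ with $\rho^*(M)\leq k$, the set $K\setminus M$ is nonempty and lies in a single $[M]$-component. These components form a haven. By Lemma~\ref{lem:confined} and Theorem~\ref{thm:haven}, no program of degree at most $k$ decides $Q_a$.
\end{proof}

Thus difference changes the optimal exponent of individual queries. By Theorem~\ref{thm:degree}, it does not change which classes have a bounded exponent.

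\begin{corollary}\label{cor:frontier}
A class of queries has relational programs of bounded degree if, and only if, its cores have bounded fractional hypertree width.
\end{corollary}

Marx~\cite{M11,M13} exhibited a class of hypergraphs with bounded submodular width and unbounded fractional hypertree width. The corresponding self-join-free queries can be evaluated in time $f(Q)\cdot N^{O(1)}$~\cite{M13,ANS25}. By Corollary~\ref{cor:frontier}, every family of relational programs for them has unbounded degree.

A gap of the same kind is visible on the self-join-free query whose hypergraph is a cycle of length at least four. For $k<2$, each set $M$ with $\rho^*(M)\leq k$ lies within an edge and leaves exactly one component. These components form a haven. Since the cycle has fractional hypertree width $2$, its degree is exactly $2$. In contrast, partitioning values by their frequency gives algorithms with an exponent below $2$~\cite{AYZ97}.

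Two problems are not settled here. The first is the exact saving that difference allows. As the width grows, the largest ratio $\deg^+(Q)/\deg(Q)$ is asymptotically between $3/2$ and $3$, and we do not know its value. The second is an exact description of the pairs $(\HG_1,\HG_2)$ that admit a confined program. We have shown that the absence of a haven is necessary and that a tree projection is not, but we do not claim that the absence of a haven is sufficient. Finally, all the lower bounds concern relational programs as defined in Section~\ref{sec:prelim}. They do not apply to algorithms that use order or arithmetic, and so they do not determine which classes of queries can be evaluated in polynomial time.

\end{document}
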